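\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Nat}{\mathbb N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\own}{\mathit{own}}
\newcommand{\rd}{\mathit{read}}

\title{Weak MSO with Number Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unbounding quantifier of weak monadic second-order logic is generalized to
explicit quantification over bounds. If the new quantifiers take no numbers as
parameters, the logic is effectively equivalent to boolean combinations of
B-automata. It is then decidable, and strictly stronger than weak MSO with both
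the unbounding and the recurrence quantifier. With number parameters it is
undecidable. For sentences that compare their bounds with weights of positions,
the border is found exactly: satisfiability is decidable if and only if the
prefix of number quantifiers is in $\exists^*\forall^*\exists^*\forall^*$.
In particular weak asymptotic MSO is undecidable, which settles a problem of
Blumensath, Carton and Colcombet.
\end{abstract}

\section{Introduction}

This paper asks which statements about bounds can be added to weak monadic
second-order logic (weak MSO) over infinite words. Boja\'nczyk~\cite{boj} added
the unbounding quantifier $UX.\varphi$, which asks for arbitrarily large finite
sets satisfying $\varphi$. His main theorem is that the resulting logic is
effectively equivalent to deterministic max-automata, and hence decidable.

The quantifier $U$ hides a number, since it can be read as
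$\forall n\,\exists X\,(|X|>n\wedge\varphi)$. We make this number a variable,
which may be used in any monotone way. Two typical properties that can then be
expressed are
\begin{align*}
L_1&=\{a^{n_1}b^{m_1}c\,a^{n_2}b^{m_2}c\cdots\ :\
      \forall n\,\exists i\ (n_i>n\wedge m_i>n)\},\\
L_2&=\{a^{n_1}b\,a^{n_2}b\cdots\ :\
      \forall r\,\exists s\,\forall i\ (n_i\le r\Rightarrow n_{i+1}\le s)\}.
\end{align*}
The first uses one bound at a time. We call such formulas \emph{flat}. In the
second, one bound depends on another.

We prove two theorems. Theorem~\ref{thm:flat} extends the correspondence between
logic and automata, and decidability, from weak MSO with $U$ to all flat
formulas. Theorem~\ref{thm:prefix}, which is the harder one, says what happens
beyond flatness. The prefix $\forall\exists\forall\exists$ is undecidable. If the
bounds are only compared with weights of positions, such as the exponents $n_i$
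in $L_2$, then every prefix that avoids this pattern is decidable. We do not know
whether this last statement also holds for sizes of arbitrary sets.

The theorem of~\cite{boj} has been extended before. Boja\'nczyk and
Toru\'nczyk~\cite{bt} added the recurrence quantifier $R$, which says that
infinitely many sets of some fixed size satisfy a formula. Badyl and
Parys~\cite{bp} introduced a version of $U$ for tuples of sets, in the context of
recursion schemes. Flat logic contains all these quantifiers, and it is strictly
stronger than the logic of~\cite{bt}. There are also extensions to infinite
trees~\cite{bt-trees,boj-paths}, which we do not consider. Full MSO with $U$ is
undecidable~\cite{bpt}, by a proof that relies on quantification over infinite
sets. Theorem~\ref{thm:flat} is obtained by combining the spanning runs
of~\cite{boj} with the theory of cost functions~\cite{col,kvb}. Its decidability
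part rests on~\cite{bc}, and its automata, unlike those of~\cite{boj}, are
nondeterministic.

Monotone number quantifiers come from magnitude logic~\cite{magnitude} and from
the asymptotic MSO of Blumensath, Carton and Colcombet~\cite{amso}. The latter
paper shows that satisfiability for weak asymptotic MSO is equivalent to a tiling
problem, and leaves its decidability open. The best result known to us is due to
Blumensath, Colcombet and Parys~\cite{bcp}. They decide sentences
$\exists t\,\forall r\,\exists s\ \psi$ in which $r$ and $s$ occur only together,
in tests $r<f(x)\le s$ on the weight $f(x)$. Theorem~\ref{thm:prefix} removes
this restriction, adds a fourth quantifier, and shows that no further
alternation can be added.

\section{The automaton}

A \emph{B-automaton} is a nondeterministic B\"uchi automaton with finitely many
counters. A transition may increment or reset each counter, but cannot read it.
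A run is accepting if it satisfies the B\"uchi condition and all its counter
values are bounded. Acceptance is thus insensitive to changes in finitely many
transitions.

These automata recognize the $\omega B$-regular languages of Boja\'nczyk and
Colcombet~\cite{bc}. It is shown there that these languages and their complements
belong effectively to the class of $\omega BS$-regular languages, which is closed
under union and intersection and has decidable emptiness. Hence:

\begin{thm}[\cite{bc}]\label{thm:bc}
Emptiness is decidable for boolean combinations of B-automata.
\end{thm}

\section{The logic}

We extend weak MSO with number variables, atoms $|X|\le n$, and a quantifier
$\exists n\,\varphi$ ranging over $\Nat$. The quantifier may be used only if $n$
occurs positively in $\varphi$, i.e.\ under an even number of negations. Dually,
$\forall n\,\varphi$ stands for $\neg\exists n\,\neg\varphi$ and requires $n$ to
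occur negatively. A formula is \emph{flat} if no subformula $\exists n\,\varphi$
has a free number variable. Such subformulas may have free set variables, and may
be nested arbitrarily.

\begin{example}
The quantifiers mentioned in the introduction are flat, since
\begin{align*}
U(X_1,\dots,X_k).\varphi\ &\equiv\
 \forall n\,\exists X_1\cdots\exists X_k\
 \big(\varphi\wedge |X_1|>n\wedge\dots\wedge|X_k|>n\big),\\
RX.\varphi\ &\equiv\
 \exists n\,\forall x\,\exists X\
 \big(\varphi\wedge|X|\le n\wedge\exists y\in X\ y>x\big).
\end{align*}
The case $k=1$ is the logic of~\cite{boj}, and $k=2$ suffices to define $L_1$.
\end{example}

\begin{thm}\label{thm:flat}
Flat sentences define exactly the boolean combinations of languages recognized by
B-automata. Both translations are effective, and so satisfiability of flat
sentences is decidable.
\end{thm}

\begin{prop}\label{prop:strict}
The flat language $L_1$ cannot be defined in weak MSO with $U$ and $R$.
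\end{prop}

The number quantifier of flat logic is subject to three restrictions: its
variable is positive, its set parameters are finite, and it has no number
parameters. Without the first, $\exists n\,(|X|\le n\wedge|Y|>n)$ compares
cardinalities, which allows one to encode counter machines. Without the second,
one gets the undecidable logic of~\cite{bpt}. We will show that the third is
necessary too.

A \emph{weighted word} is an infinite word together with a function $f$ that
assigns a natural number to each position. A \emph{weighted sentence} has the
form
\[
Q_1n_1\cdots Q_kn_k\ \psi ,\qquad Q_1,\dots,Q_k\in\{\exists,\forall\},
\]
where $\psi$ is an MSO formula that may use atoms $f(x)\le n_i$, positively when
$Q_i=\exists$ and negatively when $Q_i=\forall$. We call $Q_1\cdots Q_k$ its
\emph{prefix}. If $\psi$ is weak, this is a sentence of weak asymptotic
MSO~\cite{amso}. It can then also be seen as a sentence of our logic: insert
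$f(x)$ copies of a fresh letter after each position $x$, and replace
$f(x)\le n$ by the statement that these copies form a set $X$ with $|X|\le n$.

\begin{thm}\label{thm:prefix}
Satisfiability of weighted sentences with prefix $\pi$ is decidable if
$\pi\in\exists^*\forall^*\exists^*\forall^*$. For every other $\pi$ it is
undecidable, even when $\psi$ is first-order.
\end{thm}

\begin{cor}
Satisfiability is undecidable for weak asymptotic MSO, and for weak MSO with
number quantifiers. In both logics four number quantifiers suffice.
\end{cor}

A prefix outside $\exists^*\forall^*\exists^*\forall^*$ contains
$\forall\exists\forall\exists$ as a subsequence. Adjacent quantifiers of the same
kind can be merged by monotonicity. So for Theorem~\ref{thm:prefix} it is enough
to treat $\forall\exists\forall\exists$, which is done in
Section~\ref{sec:undec}, and $\exists\forall\exists\forall$, which is done in
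Section~\ref{sec:dec}. We begin with flat logic.

\section{Flat logic is captured by B-automata}

Sentences with a single number quantifier are covered by the theory of cost
functions. Kuperberg and Vanden Boom~\cite{kvb}, building on
Colcombet~\cite{col}, show that over infinite words weak cost MSO and
nondeterministic B-automata with the B\"uchi condition define the same functions,
up to an equivalence that preserves finiteness of values. We use the following
consequence.

\begin{thm}[\cite{kvb}]\label{thm:kvb}
A language is recognized by a B-automaton if and only if it is defined by a
sentence $\exists n\,\varphi$ of our logic in which $\varphi$ has no number
quantifiers. Both translations are effective.
\end{thm}

This gives the translation from automata to logic in Theorem~\ref{thm:flat}. For
the converse we must deal with set parameters and nesting.

\subsection{Removing set parameters}

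For a tuple $\bar X$ of $k$ sets of positions, $w[\bar X]$ is the word over
$\Sigma\times\{0,1\}^k$ that marks these sets in $w\in\Sigma^\omega$. The tracks
in the next proof are the spanning runs of~\cite{boj}.

\begin{lem}\label{lem:param}
Given a B-automaton $\Aa$ over $\Sigma\times\{0,1\}^k$, one can compute
B-automata recognizing languages $K_1,\dots,K_d\subseteq\Sigma^\omega$, and weak
MSO formulas $\alpha_1,\dots,\alpha_d$, such that for all $w$ and all finite
$\bar X$,
\[
\Aa\text{ accepts }w[\bar X]\quad\Longleftrightarrow\quad
w\in K_i\text{ and }w\models\alpha_i(\bar X)\text{ for some }i .
\]
\end{lem}

\begin{proof}
Let $\Dd$ be the subset automaton of $\Aa$, with counters ignored, and let $d$ be
its number of states. For a state $P$ of $\Dd$ and a position $x$, call $(P,x)$
\emph{good} if $\Aa$ has an accepting run on the suffix of $w[\bar\emptyset]$
from $x$ that starts in some state of $P$. Acceptance ignores finitely many
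transitions. Therefore, along a run of $\Dd$ on a suffix of $w[\bar\emptyset]$,
either all pairs are good or none is. For the same reason, $\Aa$ accepts
$w[\bar X]$ if and only if the run of $\Dd$ on $w[\bar X]$ is good at the
positions beyond $\bar X$.

We run $\Dd$ on $w[\bar\emptyset]$ on $d$ \emph{tracks}, which at each position
hold all states of $\Dd$, one per track. When several tracks enter the same
state, the one with the least number continues. The others are \emph{restarted}
in the unused states, in a fixed order. Beyond $\bar X$, the run of $\Dd$ on
$w[\bar X]$ is always on some track, and the number of this track never
increases. So the run eventually follows one track, which is not restarted any
more.

Let $\alpha_i(\bar X)$ say that the run of $\Dd$ on $w[\bar X]$ eventually agrees
with track $i$. This is an $\omega$-regular property, so it is definable in weak
MSO~\cite{thomas}. Let $K_i$ say that, from some position on, track $i$ is good
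and never restarted. A B-automaton recognizes $K_i$ by maintaining the tracks,
guessing this position, and launching $\Aa$ from a state in the set held by track
$i$. The equivalence follows from the two paragraphs above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
We prove the following by induction on a flat formula $\varphi$. One can compute
a partition of $\Sigma^\omega$ into finitely many boolean combinations of
languages of B-automata, such that on each part $\varphi$ is equivalent to a
formula without number quantifiers, in which the free number variables have the
same polarity as in $\varphi$.

For atoms, connectives and weak MSO quantifiers, take a common refinement of the
partitions. For $\exists n\,\varphi$, fix a part of the partition for $\varphi$.
On this part we may assume that $\varphi$ has no number quantifiers, and by
flatness $n$ is its only number variable. Treat its other free variables as marks
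in the word. Theorem~\ref{thm:kvb} gives a B-automaton for $\exists n\,\varphi$,
to which we apply Lemma~\ref{lem:param}. After refining the part according to
membership in $K_1,\dots,K_d$, the formula becomes a disjunction of some of the
$\alpha_i$.

A flat sentence is therefore equivalent, on each part, to a weak MSO sentence,
and hence to a B\"uchi automaton. Decidability follows from
Theorem~\ref{thm:bc}.
\end{proof}

\subsection{Flat logic is stronger than $U$ and $R$}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
By~\cite{bt}, a language definable with $U$ and $R$ is a boolean combination of
languages of deterministic max-automata and min-automata. These test whether
counters are unbounded, respectively tend to infinity. The value of a counter is
the greatest, respectively least, number of increments along a chain of
assignments that ends in it. A nondeterministic finite automaton with costs in
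$\Nat$ on its transitions can guess this chain. So the language is a boolean
combination of conditions of two kinds, each about such an automaton:
\begin{itemize}
\item[(U)] the accepting runs on prefixes of the input have unbounded costs;
\item[(R)] for some $n$, infinitely many prefixes have an accepting run of cost
at most $n$.
\end{itemize}
Our inputs have infinitely many $c$'s, so by delaying acceptance we may assume
that accepting runs end with the letter $c$.

The \emph{profile} of a finite word records, for each pair of states of these
automata, whether the word has a run between them of cost zero, and whether it
has one of positive cost. Profiles form a finite monoid. Choose $K$ such that all
$K$-th powers in it are idempotent. All \emph{blocks}
$B(n,m)=a^{Kn}b^{Km}c$ with $n,m\ge1$ then have the same profile.

Let $w$ and $w'$ be infinite sequences of blocks $B(1,1)$, except for the
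\emph{special} blocks, which have numbers $K2^i$ for $i\ge1$. The $i$-th special
block of $w'$ is $B(i,i)$. In $w$ it is $B(i,1)$ for even $i$ and $B(1,i)$ for odd
$i$. Then $w'\in L_1$ and $w\notin L_1$. We show that no condition (R) or (U)
distinguishes the two words.

In either word, (R) holds if and only if some state $p$ is reachable by reading
blocks, has a loop of cost zero on $K$ blocks, and can reach an accepting state
by reading blocks. Indeed, a long run of bounded cost has a long stretch of cost
zero, which contains such a loop. Conversely, a run can wait in the loop until it
is inside a long stretch of blocks $B(1,1)$, and finish there at a fixed cost.
This criterion depends only on the common profile of the blocks.

Suppose that (U) holds in one of the words. If the accepting runs pay in
unboundedly many blocks, then the same is true in the other word. Otherwise they
pay arbitrarily much inside single factors $a^{Ki}$ or $b^{Ki}$ of special
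blocks. So some accepting run has a loop of positive cost inside such a factor,
say $a^{Ki}$, that starts and ends after multiples of $K$ letters. By
idempotency, for each $j\ge3$ there is a run on $a^{Kj}$ of cost at least $j-2$
that has the same first and last state as this run has on $a^{Ki}$. All prefixes
that precede special blocks have the same profile. Hence the new run extends to
an accepting run through any special block of the other word that begins with
$a^{Kj}b$. Such blocks exist for arbitrarily large $j$, so (U) holds in the other
word.
\end{proof}

\section{Problems with two alternations}\label{sec:undec}

In this section we prove that the prefix $\forall\exists\forall\exists$ is
undecidable.

Weighted sentences are invariant under rescaling of the weights, so they cannot
force any two given weights to be far apart. Our sentence will instead demand a
tree in which every choice of weights appears on some branch. We will then find a
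computation on a branch whose weights are well separated.

\subsection{From bounds to levels}

Rescaling weights to levels, as below, is also the link between asymptotic MSO
and tilings in~\cite{amso}. Let $\psi(a,b)$ be a first-order formula in which the
numbers $a,b$ appear only in positive occurrences of the atoms
\[
f(x)\ge a,\qquad f(x)\le a,\qquad f(x)\ge b,\qquad f(x)\le b .
\]
Thus strict inequalities are allowed in the premises of implications, and
non-strict ones and equalities in the conclusions.

\begin{lem}\label{lem:levels}
One can compute a first-order weighted sentence with prefix
$\forall\exists\forall\exists$ that is satisfiable if and only if some weighted
word satisfies $\psi(a,b)$ for all $a,b\ge1$.
\end{lem}

\begin{proof}
Let $\psi[r,s;r',s']$ be obtained by replacing the four atoms with $f(x)>r$,
$f(x)\le s$, $f(x)>r'$ and $f(x)\le s'$, respectively. The sentence is
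\[
\forall r\,\exists s\,\forall r'\,\exists s'\quad
\psi[r,s;r',s']\wedge\psi[r',s';r,s].
\]
A word that satisfies all $\psi(a,b)$ satisfies it with $s=r+1$ and $s'=r'+1$.

Conversely, take a model with witnesses $s(r)$ and $s'(r,r')$. Choose
$0=N_0<N_1<\cdots$ such that $N_{i+1}\ge s(N_i)$ and $N_{i+1}\ge s'(N_j,N_i)$ for
all $j\le i$. Replace each weight by the least $i$ such that the weight is at
most $N_i$. For $1\le a\le b$, use the sentence with $r=N_{a-1}$ and
$r'=N_{b-1}$. By positivity, the new word satisfies $\psi(a,b)$ and $\psi(b,a)$.
\end{proof}

\subsection{Encoding a queue machine}

A \emph{queue machine} consists of a finite set $C$, letters
$c_1,\mathit{halt}\in C$, a function $\delta:C^2\to C$, and a set
$\mathit{Move}\subseteq C^2$ that does not contain $(c_1,c_1)$. It generates
letters $c_k$ and pointers $\rho(k)$, by $\rho(1)=1$ and
\[
c_{k+1}=\delta(c_k,c_{\rho(k)}),\qquad
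\rho(k+1)=\begin{cases}
\rho(k)+1&\text{if }(c_k,c_{\rho(k)})\in\mathit{Move},\\
\rho(k)&\text{otherwise.}
\end{cases}
\]
Note that $\rho(k)<k$ for $k\ge2$. The word $c_{\rho(k)}\cdots c_k$ is a queue,
whose last letter can carry a control state. Each step appends a letter and
possibly removes the first one. Such a queue simulates a Turing machine in the
usual way, by rotating the tape. So it is undecidable whether $\mathit{halt}$ is
ever generated.

Fix a machine. We consider words made of \emph{nodes}. A node $x$ carries two
letters $\own(x),\rd(x)\in C$, a bit saying whether it is a \emph{root}, and four
weights $f(x),g(x),p(x),q(x)$. Formally a node is a group of four consecutive
positions with one weight each, and this format is first-order definable.

The intention is that a node of depth $k$ in a tree represents step $k$. The
weight $f$ names the node, $g$ names its parent, and $p$ and $q$ name the nodes
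of depths $\rho(k)$ and $\rho(k)+1$ on its branch. Write
\[
v\prec_a x\quad\text{if}\quad v<x,\ \ f(v)>a,\ \text{ and every }z\in(v,x]
\text{ is a non-root with }f(z)<a .
\]
Let $\psi(a,b)$ be the conjunction of the following conditions, in which free
nodes are quantified universally.
\begin{enumerate}
\item[(0)] $\own(x)\ne\mathit{halt}$.
\item[(1)] Some root $x$ has $\own(x)=\rd(x)=c_1$, $f(x)=p(x)=b$ and $g(x)\ge a$.
\item[(2)] If $f(x)>a$ and $f(x)>b$, then there is $y>x$ with $f(y)=b$ and
$g(y)\ge a$, such that every $z\in(x,y]$ is a non-root with $f(z)\le b$.
\item[(3)] If $x\prec_a y$ and $g(y)>a$, then $\own(y)=\delta(\own(x),\rd(x))$ and
\[
h(x)<b\Rightarrow p(y)\le b,\qquad h(x)>b\Rightarrow p(y)\ge b .
\]
Here $h(x)$ is $q(x)$ if $(\own(x),\rd(x))\in\mathit{Move}$, and is $p(x)$
otherwise.
\item[(4)] If $v\prec_b x$ and $g(v)>a>p(x)$, then $q(x)\le b$. If moreover
$p(x)>b$, then $\rd(x)=\own(v)$.
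\item[(5)] If $v\prec_a x$, $p(x)>a$, and $f(z)>b$ for some $z\in(v,x]$, then
$q(x)\ge b$.
\end{enumerate}
All comparisons in premises are strict and none in conclusions is, so $\psi$ has
the form required by Lemma~\ref{lem:levels}. The next two lemmas finish the proof
of undecidability.

\begin{lem}
If the machine never generates $\mathit{halt}$, then some word satisfies
$\psi(a,b)$ for all $a,b\ge1$.
\end{lem}

\begin{proof}
For $A,B\ge1$, consider the finite tree whose nodes are the sequences
$B=l_1>l_2>\dots>l_k\ge1$, ordered by prefix. List its nodes in preorder, visiting
children in increasing order of their last entry. With $l_0=A$, give the node
$(l_1,\dots,l_k)$ the data
\[
\own=c_k,\quad \rd=c_{\rho(k)},\quad f=l_k,\quad g=l_{k-1},\quad
p=l_{\rho(k)},\quad q=l_{\rho(k)+1},
\]
except that $q=0$ in the root. Concatenate these lists over all pairs $(A,B)$.
Conditions (0) and (1) are clear. In (2), take the child of $x$ with last
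entry~$b$.

Suppose that $v\prec_c x$ for some number $c$. The first node after the subtree
of $v$ is a root, or a later sibling of $v$ or of an ancestor of $v$. In the
latter cases its weight $f$ exceeds $f(v)>c$. So this node is not in $(v,x]$, and
$v$ is a proper ancestor of $x$. Writing $x=(l_1,\dots,l_k)$ and
$v=(l_1,\dots,l_j)$, we get
\[
l_j>c>l_{j+1},\qquad\text{and}\qquad f(z)\le l_{j+1}\ \text{ for all }z\in(v,x].
\]
We use this for the remaining conditions.

In (3), the inequality $g(y)>a$ forces $y$ to be a child of $x$. Then $\own(y)$ is
as required and $p(y)=h(x)$. In (4), $g(v)>p(x)$ gives $\rho(k)\ge j$ (which is
trivial for $j=1$), so $q(x)\le l_{j+1}<b$. If also $p(x)>b$, then $\rho(k)=j$, so
$\rd(x)=\own(v)$. In (5), $p(x)>a$ gives $\rho(k)\le j$, so
$q(x)\ge l_{j+1}\ge f(z)>b$.
\end{proof}

\begin{lem}
If $c_n=\mathit{halt}$ for some $n$, then no word satisfies $\psi(a,b)$ for all
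$a,b\ge1$.
\end{lem}

\begin{proof}
Suppose that some word does. For $0\le k\le n$ let
\[
\ell_k=4n(n+1-k),\qquad m_k=\ell_k-2n ,
\]
so that $m_k$ is halfway between $\ell_k$ and $\ell_{k+1}$. Let $x_1$ be given by
(1) with $a=\ell_0$ and $b=\ell_1$. For $k<n$, let $x_{k+1}$ be given by (2)
applied to $x_k$, with $a=\ell_k-1$ and $b=\ell_{k+1}$. Then $f(x_k)=\ell_k$ and
$g(x_k)>m_{k-1}$ for all $k$, and
\[
x_j\prec_c x_k\qquad\text{whenever }j<k\text{ and }\ell_{j+1}<c<\ell_j .
\]
We show by induction on $k\le n$ that
\[
\own(x_k)=c_k,\qquad \rd(x_k)=c_{\rho(k)},\qquad |p(x_k)-\ell_{\rho(k)}|<k,
\]
and that $|q(x_k)-\ell_{\rho(k)+1}|\le1$ when $k\ge2$. For $k=n$ this contradicts
(0).

The case $k=1$ is given by (1). For the step, apply (3) to $x_k$ and $x_{k+1}$,
with $a=m_k$ and $b=h(x_k)\pm1$. This gives $\own(x_{k+1})=c_{k+1}$ and
$|p(x_{k+1})-h(x_k)|\le1$. Put $j=\rho(k+1)$, so $j\le k$. The pointer can move
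only if $k\ge2$. Hence, whether it moves or not,
$|p(x_{k+1})-\ell_j|<k+1$. In particular
\[
m_j<p(x_{k+1})<m_{j-1}.
\]
Now take $v=x_j$ and $x=x_{k+1}$. Condition (4), with $a=m_{j-1}$ and
$b=\ell_{j+1}+1$, gives $q(x_{k+1})\le\ell_{j+1}+1$ and $\rd(x_{k+1})=c_j$.
Condition (5), with $a=m_j$, $b=\ell_{j+1}-1$ and $z=x_{j+1}$, gives
$q(x_{k+1})\ge\ell_{j+1}-1$.
\end{proof}

\section{The remaining prefixes are decidable}\label{sec:dec}

We now prove that the prefix $\exists\forall\exists\forall$ is decidable. In
Section~\ref{sec:products} we solve a problem about finite semigroups, and in
Section~\ref{sec:reduction} we reduce satisfiability to it.

\subsection{Pointwise products}\label{sec:products}

Let $S$ be a finite semigroup. For words $u,v\in S^*$ of equal length, $u\odot v$
is their position-by-position product. For $G,H\subseteq S^*$ let
\[
G\odot H=\{u\odot v:u\in G,\ v\in H,\ |u|=|v|\},\qquad
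\gen G=G\cup(G\odot G)\cup(G\odot G\odot G)\cup\cdots .
\]
Call a language \emph{closed} if it is closed under deleting letters. Closed
languages are preserved by union, $\odot$, $\gen{\cdot}$, and the quotients
$m^{-1}G=\{v:mv\in G\}$ for $m\in S$. All of these operations except
$\gen\cdot$ are clearly effective on regular languages.

Every closed language is a finite union of concatenations of languages
$\Gamma^*$ and $\{m,\varepsilon\}$, with $\Gamma\subseteq S$ and
$m\in S$~\cite{acbj}. In particular it is regular. Apply Higman's
lemma~\cite{higman} first to such concatenations, and then to lists of them. This
shows that closed languages are well-quasi-ordered by inclusion: in every
infinite sequence of closed languages, some language is included in a later one.

\begin{thm}\label{thm:closure}
Given $S$ and an automaton for a closed language $G\subseteq S^*$, one can
compute an automaton for $\gen G$.
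\end{thm}

Problems of this kind in which the order of the letters is irrelevant underlie
\cite{bcp} and the sequential flow problem of~\cite{cfo}. Here the order matters.
It is easy to check that a given regular language is an upper bound for
$\gen G$. Our task is to find finite certificates for lower bounds.

We use Simon's factorization forest theorem~\cite{simon}. It says that every
nonempty word over $S$ is the sequence of leaves of a tree of height at most
$K=9|S|$, in which every inner node either has two children, or has children that
all evaluate to the same idempotent. (A node evaluates to the product of the
leaves below it.)

Let $C$ be an operator on closed languages. For closed $G$ and $m\in S$, define
languages $H^k_m=H^k_m(G,C)$ by
\[
H^0_m=m^{-1}G,\qquad
H^{k+1}_m=H^k_m\ \cup\bigcup_{m=m'm''}\big(H^k_{m'}\odot H^k_{m''}\big)
\ \cup\ C(H^k_m),
\]
where the last term is present only if $m$ is idempotent.

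\begin{lem}\label{lem:simon}
If $C=\gen\cdot$, then $H^K_m=m^{-1}\gen G$.
\end{lem}

\begin{proof}
The inclusion $H^k_m\subseteq m^{-1}\gen G$ follows by induction on $k$.
Conversely, let $mv=m_1v_1\odot\dots\odot m_nv_n$ with all $m_iv_i\in G$. Take
Simon's tree for $m_1\cdots m_n$. By induction on $k$, if a node has height at
most $k$ and evaluates to $m'$, then the pointwise product of the words $v_i$
below it belongs to $H^k_{m'}$.
\end{proof}

The lemma describes $\gen G$ in terms of other closures, but these are needed
only for shorter words. This makes circular reasoning sound. For a finite set
$\Cc$ of pairs $(G,T)$ of closed languages, define
\[
C_\Cc(H)=\bigcup\{T:(G,T)\in\Cc\text{ and }G\subseteq H\}.
\]
Call $\Cc$ a \emph{certificate} if every $(G,T)\in\Cc$ satisfies
\[
\varepsilon\in T\Rightarrow\varepsilon\in G
\qquad\text{and}\qquad
m^{-1}T\subseteq H^K_m(G,C_\Cc)\ \text{ for all }m\in S .
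\]
Being a certificate is decidable, since it involves only effective operations on
regular languages.

\begin{lem}\label{lem:sound}
If $(G,T)$ belongs to a certificate $\Cc$, then $T\subseteq\gen G$.
\end{lem}

\begin{proof}
We prove the inclusion for words of length $n$, for all pairs in $\Cc$ at once,
by induction on $n$. The case $n=0$ is part of the definition. Suppose that it
holds for $n$. Then for every closed $H$, the words of length $n$ in $C_\Cc(H)$
belong to $\gen H$. By induction on $k$, the words of length $n$ in
$H^k_m(G,C_\Cc)$ therefore belong to $m^{-1}\gen G$. So each $mv\in T$ with
$|v|=n$ is in $\gen G$.
\end{proof}

\begin{lem}\label{lem:complete}
For every closed $G_0$, some certificate contains $(G_0,\gen{G_0})$.
\end{lem}

\begin{proof}
Define the \emph{children} of a closed language $G$ to be the languages
$H^k_m(G,\gen\cdot)$ with $k<K$ and $m$ idempotent. Since $\gen G$ is closed, each
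child $H$ satisfies $H\subseteq m^{-1}\gen G\subseteq\gen G$, and hence
$\gen H\subseteq\gen G$.

Unfold the tree of descendants of $G_0$, and \emph{cut} each branch at the first
node $H$ that includes one of its proper ancestors $G'$. In this situation
$\gen{G'}\subseteq\gen H\subseteq\gen{G'}$. The tree is finitely branching, and by
the well-quasi-order it has no infinite branch. So it is finite.

Let $\Cc$ consist of the pairs $(G,\gen G)$, where $G$ ranges over the nodes that
are not cut. Consider a child $H$ of such a node. Whether $H$ is cut or not,
$\Cc$ contains a pair $(G',\gen{G'})$ with $G'\subseteq H$ and $\gen{G'}=\gen H$.
Hence $C_\Cc(H)=\gen H$. By induction on $k$, it follows that
$H^k_m(G,C_\Cc)=H^k_m(G,\gen\cdot)$ for all $k\le K$. By Lemma~\ref{lem:simon},
$\Cc$ is a certificate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Enumerate certificates until one contains a pair $(G,T)$ with $G\subseteq T$ and
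$T\odot T\subseteq T$. This happens by Lemma~\ref{lem:complete}. The two
inclusions give $\gen G\subseteq T$, and Lemma~\ref{lem:sound} gives the converse.
\end{proof}

\subsection{From sentences to pointwise products}\label{sec:reduction}

Consider a weighted sentence $\exists t\,\forall r\,\exists s\,\forall u\ \psi$.
We first remove $t$. Add a mark to the alphabet, replace $f(x)\le t$ by ``$x$ is
marked'', and add the conjunct ``every marked $x$ has $f(x)\le s$''. This
preserves satisfiability. In one direction, mark the positions of weight at most
$t$. In the other, let $t$ be the witness $s$ for $r=0$, and use positivity. So
from now on the sentence is $\forall r\,\exists s\,\forall u\ \psi$, over an
alphabet $\Sigma$.

For $r<s\le u\le\infty$, the \emph{view} $w[r,s,u]$ of a weighted word $w$ is
obtained by replacing each weight with its \emph{zone}:
\[
0\ \text{ for }[0,r],\qquad 1\ \text{ for }(r,s],\qquad
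2\ \text{ for }(s,u],\qquad 3\ \text{ for weights above }u .
\]
We also write $w[\infty]$ for the view in which all zones are $0$. The zone
determines the three atoms, so $\psi$ defines an $\omega$-regular language $L$ over
$\Sigma\times\{0,1,2,3\}$. By positivity,
\begin{equation}\label{eq:mono}
L\text{ is closed under changing any set of zones }2\text{ into zones }3 .
\end{equation}
By monotonicity, $w$ satisfies the sentence if and only if there are numbers
$r_1<s_1<r_2<s_2<\cdots$ such that
\begin{equation}\label{eq:rows}
w[r_a,s_a,u]\in L\qquad\text{for all $a$ and all finite }u\ge s_a .
\end{equation}

Compute a morphism $\eta$ from nonempty finite words onto a finite semigroup $M$,
such that membership of $v_1v_2\cdots$ in $L$ depends only on the sequence
$\eta(v_1),\eta(v_2),\dots$ (see~\cite{thomas}). We call $\eta(v)$ the
\emph{type} of $v$. The statement $me^\omega\in L$ then makes sense for
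$m,e\in M$, and it is decidable.

Let $S=M^4$. For $\sigma\in\Sigma$ and zones $z_1,\dots,z_4$, write
$\sigma_{z_1z_2z_3z_4}\in S$ for the tuple of the types of the letters
$(\sigma,z_i)$. Define a closed language over $S$ by
\[
G=\bigcup_{\sigma\in\Sigma}\Big(
\sigma_{2200}^*\,\{\sigma_{1100},\varepsilon\}\,\sigma_{0000}^*
\ \cup\ \sigma_{2300}^*\ \cup\ \sigma_{2310}^*\ \cup\ \sigma_{2320}^*\Big).
\]
A word in $G$ describes one weighted position. Its $a$-th letter gives, in the
first two coordinates, the views through $(r_a,s_a)$ without and with a finite
threshold $u$. The last two coordinates give the view through one much larger
pair, and the view $w[\infty]$.

The following proposition, together with Theorem~\ref{thm:closure}, completes the
proof of Theorem~\ref{thm:prefix}.

\begin{prop}
The sentence is satisfiable if and only if there are $m,x\in M$ and idempotents
$e_0,e_2,e_3\in M$ such that
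\begin{itemize}
\item[(A)] $m$ is the type of a word with all zones $0$, and
$m\,e_0\,x\,e_2\,e_3^\omega\in L$;
\item[(B)] $(e_2,e_3,x,e_0)^*\subseteq\gen G$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (A) and (B) hold. Let $v_1$ be a word with all weights $0$, whose
view with all zones $0$ has type $m$. For $h\ge1$, write the word
$(e_2,e_3,x,e_0)^h$ as a pointwise product of words from $G$. Turn each factor
into one weighted letter $\sigma$, according to this table:
\[
\begin{array}{c|ccc}
\text{factor}&\sigma_{2200}^j\,\sigma_{0000}^{h-j}
&\sigma_{2200}^j\,\sigma_{1100}\,\sigma_{0000}^{h-j-1}&\sigma_{23z0}^h\\[2pt]\hline
\text{weight}&3j+1&3j+3&3h+2+z
\end{array}
\]
Call the resulting weighted word $v_{h+1}$. The weights in $v_n$ are at most
$3n+1$. Let $w=v_1v_2\cdots$, and let $r_a=3a-1$ and $s_a=3a$. For $a\ge3$, the
table gives the following types:
\begin{itemize}
\item $v_n[r_a,s_a,\infty]$ has type $m$ for $n=1$, type $e_0$ for $1<n<a$, type
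$x$ for $n=a$, and type $e_2$ for $n>a$;
\item $v_n[r_a,s_a,3n-2]$ has type $e_3$ for $n>a$.
\end{itemize}
Given $u\ge s_a$, choose $N\ge a+2$ with $3N-2\ge u$. Use the first view on $v_n$
for $n<N$, and the second for $n\ge N$. The resulting word is in $L$ by (A) and
idempotency. The view $w[r_a,s_a,u]$ is obtained from it by changing some zones
$2$ into $3$, so it is in $L$ by~\eqref{eq:mono}. Thus~\eqref{eq:rows} holds for
the pairs with $a\ge3$, and $w$ is a model.

\medskip
Conversely, suppose that $w$ satisfies~\eqref{eq:rows}. Write $w[a,u]$ for
$w[r_a,s_a,u]$. There are countably many views $w[\infty]$ and $w[a,u]$, where
$s_a\le u\le\infty$. By Ramsey's theorem and diagonalization, there is an infinite
set $I$ of positive positions with the following property. For each view, from
some position on, all factors $[i,i')$ with $i<i'$ in $I$ have the same type,
which is necessarily idempotent. We say that the view is \emph{stable} from that
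position. Denote these idempotents by $e_0$ for $w[\infty]$ and by $e(a,u)$ for
$w[a,u]$.

A second diagonalization gives an infinite set $V\subseteq\Nat$ such that, for
each $a$, the value $e(a,u)$ is the same for almost all $u\in V$. After passing to
a subsequence of the pairs $(r_a,s_a)$, we may assume that this value is $e_3$ and
that $e(a,\infty)=e_2$, with $e_2,e_3$ independent of $a$.

Fix $h\ge1$, and make the following choices in order:
\begin{itemize}
\item $u\in V$ such that $u\ge s_h$ and $e(a,u)=e_3$ for all $a\le h$;
\item $i_0<i_1$ in $I$ such that $w[\infty]$, and $w[a,u]$ and $w[a,\infty]$ for
all $a\le h$, are stable from $i_0$;
\item $b$ such that $r_b$ exceeds $u$ and all weights before $i_1$;
\item $i_2>i_1$ in $I$ from which $w[b,\infty]$ is stable.
\end{itemize}
Let $m$ be the type of $[0,i_0)$ in $w[\infty]$, and let $x$ be the type of
$[i_1,i_2)$ in $w[b,\infty]$.

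With each position in $[i_1,i_2)$ associate the word in $S^h$ whose $a$-th letter
lists the types of this position in
\[
w[a,\infty],\qquad w[a,u],\qquad w[b,\infty],\qquad w[\infty].
\]
This word is in $G$. It has the form
$\sigma_{2200}^*\{\sigma_{1100},\varepsilon\}\sigma_{0000}^*$ if the weight is at
most $u$, and the form $\sigma_{23z0}^*$ otherwise. The pointwise product of these
words is $(e_2,e_3,x,e_0)^h$, which is therefore in $\gen G$.

To check (A), choose $u'\in V$ with $u'\ge s_b$ and $e(b,u')=e_3$, and then
$i_3>i_2$ in $I$ from which $w[b,u']$ is stable. Let $u''\ge u'$ exceed all
weights before $i_3$. The word $w[b,u'']$ is in $L$, and its prefix $[0,i_3)$ has
type $m\,e_0\,x\,e_2$. By~\eqref{eq:mono}, we stay in $L$ if we replace the rest
of this word by the corresponding suffix of $w[b,u']$. Hence
$m\,e_0\,x\,e_2\,e_3^\omega\in L$.

The pair $(m,x)$ depends on $h$, but some pair is obtained for infinitely many
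$h$. Since $\gen G$ is closed, this pair satisfies (B).
\end{proof}

\section{Conclusion}

The theory of weak MSO with the unbounding quantifier extends to every monotone
use of one bound at a time, and it breaks down at the prefix
$\forall\exists\forall\exists$. For weights of positions, this prefix is the only
obstacle.

We have not obtained the same classification for sizes of arbitrary sets. The
undecidability proof covers this case, but the decision procedure of
Section~\ref{sec:dec} does not, even for the prefix $\forall\exists$. An atom
$|X|\le s$ can bound the number of weighted positions in a factor. One then has
to decide whether some \emph{bounded} number of factors, the same for all word
lengths, suffices inside a closure $\gen G$. Theorem~\ref{thm:closure} does not
answer this question.

Two other questions are left open. One is the complexity of
Theorem~\ref{thm:closure}, for which our proof gives no explicit bound. The other
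is whether flat logic has a natural deterministic automaton model.

\end{document}
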